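\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\domDF}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Mag}{\mathcal{M}}
\newcommand{\one}{\mathds{1}}

\title[Local gauges and the magnetic spectrum of SG]{Local gauges and the
magnetic spectrum of the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyde, Kelleher, Moeller, Rogers and Seda
on the spectrum of a magnetic Laplacian on the Sierpinski Gasket when the field
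threads finitely many holes. The eigenvalue asymptotics follow from the min-max
principle, with a bounded remainder and without spectral decimation. Laplacian
eigenvalues born after the scale of the field keep their exact multiplicity, and
a triangular linear system shows that their magnetic eigenspaces have bases of
gauge transformed Laplacian eigenfunctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Physicists have studied a quantum particle on the Sierpinski lattice in a
magnetic field since the early 1980s~\cite{DABK,RT}. On the Sierpinski Gasket
(SG) itself, the theory of Dirichlet forms~\cite{Kigamibook,Strichartzbook} and
of the associated $1$-forms~\cite{CS,IRT} provides a magnetic Laplacian
$\Mag^{a}$ for each real $1$-form $a$~\cite{HT,HR}. Hyde, Kelleher, Moeller,
Rogers and Seda~\cite{HKMRS} analyzed its spectrum when $a$ can be gauged away on
each cell of some level $n$. Their main result has two parts. Every Laplacian
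eigenvalue with generation of birth greater than $n$ is an eigenvalue of
$\Mag^{a}$, with eigenfunctions given by gauge transformations
\cite[Theorem~4.3]{HKMRS}, and the counting function of $\Mag^{a}$ has the same
log-periodic asymptotics as that of the Laplacian \cite[Corollary~4.4]{HKMRS}.
Their argument carries spectral decimation over to magnetic operators on the
approximating graphs, constructs a basis of eigenfunctions on simple chains of
cells, and estimates the proportion of eigenvalues born too early. Later work has
treated uniform fields on the gasket graphs~\cite{CG} and the diamond lattice
fractal~\cite{Diamond}.

Here we derive both parts, in a stronger form, from one identity
(Lemma~\ref{lem:gauge}), which says that the field affects only the way in which
the $n$-cells are joined at finitely many points. For functions that vanish at
these points the field disappears altogether. This gives the asymptotics with an
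error of at most $3^{n+1}/2$ (Theorem~\ref{thm:asymptotics}), and the proof
assumes nothing about the Laplacian spectrum beyond discreteness. For an
eigenvalue born after level $n$, the joining conditions are either vacuous or can
be solved from left to right across the gasket. This determines the whole
eigenspace, with or without the field (Theorem~\ref{thm:eigenspaces}). The only
further input is the multiplicity of the Dirichlet and Neumann eigenvalues of the
first generation. The graph approximation theorems and the ladder computation
of~\cite{HKMRS} are separate results, which we neither use nor reprove.

Several ideas are borrowed. The gauge identity is the one in~\cite{HR}, applied
cell by cell as in~\cite{HKMRS}. Bracketing at the vertices of cells is the
method of Kigami and Lapidus~\cite{KL}, and Dirichlet conditions at vertices are
used to remove a magnetic potential from a discrete graph in~\cite{FLP}. Without
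a field, the asymptotics are due to Fukushima and Shima~\cite{FS}, the bounded
remainder to Kigami~\cite{Kig98}, and the use of symmetry to force oscillation to
Barlow and Kigami~\cite{BK}. Eigenfunctions along chains of cells appear
in~\cite{DSV}, matching phases along a chain is the device of~\cite{HKMRS}, and
our choice of paths is a version of the familiar path decomposition of a flow in
an acyclic network.

\section{Energy and $1$-forms on SG}

Let $V_{0}=\{p_{0},p_{1},p_{2}\}$ be the corners of an equilateral triangle with
horizontal base, and let $F_{j}(x)=\frac12(x+p_{j})$. Then SG is the non-empty
compact set satisfying $\SG=\bigcup_{j}F_{j}(\SG)$. For a word
$w=w_{1}\dotsm w_{m}$ put $F_{w}=F_{w_{1}}\circ\dotsm\circ F_{w_{m}}$. We call
$X=F_{w}(\SG)$ an $m$-cell, write $V_{X}=F_{w}(V_{0})$ for its vertices, and let
$V_{m}$ be the set of vertices of all $m$-cells. Distinct $m$-cells are
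translates of each other and meet in at most one point, a common vertex. Each
point of $V_{0}$ lies in one $m$-cell. Each of the $\frac32(3^{m}-1)$ points of
$V_{m}\setminus V_{0}$ lies in exactly two, and is called a \emph{junction}.

Let $\mu$ be the probability measure giving mass $3^{-m}$ to every $m$-cell, and
let $(\DF,\domDF)$ be the standard Dirichlet form on $L^{2}(\mu)$. Functions are
complex-valued, and forms are linear in the first variable. The following facts
are in~\cite{Kigamibook,Strichartzbook}.

\begin{enumerate}[({A}1)]
\item $\domDF$ is an algebra of continuous functions, closed under conjugation,
whose elements take arbitrary values on any finite set. With the norm
$(\DF(f)+\|f\|_{2}^{2})^{1/2}$ it is complete, and it embeds continuously in
$C(\SG)$ and compactly in $L^{2}(\mu)$. Both $\DF$ and $\mu$ are invariant under
the six symmetries of the triangle.
\item For an $m$-cell $X=F_{w}(\SG)$ let
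$\domDF_{X}=\{f:f\circ F_{w}\in\domDF\}$ and
$\DF_{X}(f)=(5/3)^{m}\DF(f\circ F_{w})$. A continuous function $f$ is in $\domDF$
exactly when its restriction to each $m$-cell $X$ is in $\domDF_{X}$, and then
$\DF(f)=\sum_{X}\DF_{X}(f)$.
\end{enumerate}

The subspace of functions vanishing on $V_{0}$ is denoted $\domDF_{0}$. It is
dense in $L^{2}(\mu)$. The Dirichlet and Neumann Laplacians are the operators of
$(\DF,\domDF_{0})$ and $(\DF,\domDF)$ respectively. About the Hilbert space
$\Hil$ of $1$-forms we need two facts from~\cite{IRT}.

\begin{enumerate}[({F}1)]
\item Bounded Borel functions act on $\Hil$ by multiplication, the adjoint of $b$
being $\bar b$. There is a linear map $\partial:\domDF\to\Hil$ with
$\partial(fh)=f\,\partial h+h\,\partial f$.
\item For $\omega\in\Hil$ we have
$\|\omega\|_{\Hil}^{2}=\sum_{X}\|\one_{X}\omega\|_{\Hil}^{2}$, summed over the
cells of any one level. For $f\in\domDF$ we have
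$\|\one_{X}\partial f\|_{\Hil}^{2}=\DF_{X}(f)$.
\end{enumerate}

\section{Magnetic forms and local gauges}

The magnetic form of a real $1$-form $a\in\Hil$ is
$\DF^{a}(u)=\|\partial u+iua\|_{\Hil}^{2}$, $u\in\domDF$.

\begin{defn}
A \emph{gauge} for $a$ on a cell $X$ is a function $g_{X}\in\domDF$ such that
$|g_{X}|=1$ on $X$ and $\one_{X}\partial g_{X}=i\one_{X}g_{X}a$. A \emph{local
Coulomb gauge at scale $n$} is a family $g=(g_{X})$ of gauges, one on each
$n$-cell. We regard $g$ as the function equal to $g_{X}$ on $X$, which is defined
off the junctions, and call the unitary map $f\mapsto\bar gf$ on $L^{2}(\mu)$ a
\emph{gauge transformation}.
\end{defn}

The existence of such a family is the hypothesis of~\cite{HKMRS}, where $g_{X}$
is written $e^{iA}$ and the factor $i$ in the equation is left implicit. Each
$g_{X}$ may be multiplied by its own constant of modulus one. A gauge on a cell
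is also a gauge on its subcells, so a local Coulomb gauge at scale $n$ gives one
at every scale $k\geq n$. When $a=0$ we take $g=1$.

\begin{lem}\label{lem:gauge}
If $g$ is a local Coulomb gauge for $a$ at scale $n$, then for $u,h\in\domDF$
\begin{equation}\label{eqn:gauge}
  \DF^{a}(u,h)=\sum_{X}\DF_{X}(g_{X}u,g_{X}h),
\end{equation}
where the sum is over the $n$-cells.
\end{lem}
\begin{proof}
By (F1), $\one_{X}\partial(g_{X}u)=\one_{X}g_{X}(\partial u+iua)$. Take squared
norms, use $|g_{X}|=1$ and (F2), sum over $X$ and polarize.
\end{proof}

Thus $u\mapsto(g_{X}u|_{X})_{X}$, which preserves the $L^{2}$ norm, identifies
$(\DF^{a},\domDF_{0})$ with the restriction of $\bigoplus_{X}\DF_{X}$ to a
subspace defined by finitely many linear conditions on vertex values. By (A1) the
form is closed and its operator $-\Mag^{a}$ has compact resolvent, as is shown
for general $a$ in~\cite{HR}. Eigenvalues will always be those of the
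non-negative operator $-\Mag^{a}$. We write
\begin{equation*}
  E^{a}(\lambda)=\bigl\{u\in\domDF_{0}:
  \DF^{a}(u,h)=\lambda\langle u,h\rangle\text{ for all }h\in\domDF_{0}\bigr\},
  \qquad \rho^{a}(t)=\sum_{\lambda\leq t}\dim E^{a}(\lambda).
\end{equation*}
For the Dirichlet Laplacian $\Mag^{0}$ we drop the superscript from $E$ and
$\rho$.

The identity~\eqref{eqn:gauge} also localizes the eigenvalue equation. Fix
$\lambda\in\mathbb{R}$, and on a cell $X$ put
$Q_{X}(v,h)=\DF_{X}(v,h)-\lambda\int_{X}v\bar h\,d\mu$. Call $v\in\domDF_{X}$ a
\emph{solution on $X$} if $Q_{X}(v,h)=0$ whenever $h\in\domDF_{X}$ vanishes on
$V_{X}$. In that case $Q_{X}(v,h)$ depends only on $h|_{V_{X}}$, so there are
unique numbers $dv(x)$, the normal derivatives of $v$, with
\begin{equation}\label{eqn:green}
  Q_{X}(v,h)=\sum_{x\in V_{X}}dv(x)\overline{h(x)}
  \qquad\text{for all }h\in\domDF_{X}.
\end{equation}
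A solution is \emph{Dirichlet} if $v=0$ on $V_{X}$ and \emph{Neumann} if $dv=0$.
On a $k$-cell these are, by (A2), the rescaled Dirichlet and Neumann
eigenfunctions of SG with eigenvalue $5^{-k}\lambda$.

\begin{lem}\label{lem:match}
Let $g$ be a local Coulomb gauge for $a$ at scale $k$. A function
$u\in\domDF_{0}$ lies in $E^{a}(\lambda)$ if and only if $v_{X}=g_{X}u|_{X}$ is a
solution on every $k$-cell $X$ and
\begin{equation}\label{eqn:match}
  \sum_{X\ni x}\overline{g_{X}(x)}\,dv_{X}(x)=0
  \qquad\text{for all }x\in V_{k}\setminus V_{0}.
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eqn:gauge},
$\DF^{a}(u,h)-\lambda\langle u,h\rangle=\sum_{X}Q_{X}(v_{X},g_{X}h)$. This is
zero for all $h$ vanishing on $V_{k}$ exactly when each $v_{X}$ is a solution.
When that holds, \eqref{eqn:green} turns it into a sum over the junctions, in
which the coefficient of $\overline{h(x)}$ is the left side
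of~\eqref{eqn:match}.
\end{proof}

\section{Spectral asymptotics of magnetic operators}

We first compare $\Mag^{a}$ with the operator obtained by separating the
$n$-cells.

\begin{lem}\label{lem:bracket}
If $a$ has a local Coulomb gauge at scale $n$, then for all $t>0$
\begin{equation}\label{eqn:bracket}
  3^{n}\rho(5^{-n}t)\leq\rho^{a}(t)\leq 3^{n}\rho(5^{-n}t)+\tfrac32(3^{n}-1).
\end{equation}
\end{lem}
\begin{proof}
By the min-max principle, $\rho^{a}(t)$ is the largest dimension of a subspace of
$\domDF_{0}$ on which $\DF^{a}(u)\leq t\|u\|_{2}^{2}$. Restricting the form to a
closed subspace of codimension $N$ therefore lowers the counting function by an
amount between $0$ and $N$. Restrict it to the functions vanishing on $V_{n}$, so
that $N=\frac32(3^{n}-1)$. The map sending such a $u$ to the family of functions
$(g_{X}u)\circ F_{w}$, where $X=F_{w}(\SG)$ runs over the $n$-cells, is a
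bijection onto the direct sum of $3^{n}$ copies of $\domDF_{0}$.
By~\eqref{eqn:gauge} it multiplies energies by $(3/5)^{n}$, and it multiplies
squared $L^{2}$ norms by $3^{n}$. Hence the restricted form has counting function
$3^{n}\rho(5^{-n}t)$.
\end{proof}

The same inequality, used without a field, produces the periodic function.

\begin{thm}\label{thm:asymptotics}
There is a non-constant function $\chi$ of period $\log5$ such that, for every
real $a\in\Hil$ with a local Coulomb gauge at scale $n$,
\begin{equation*}
  \bigl|\rho^{a}(t)-t^{\log3/\log5}\chi(\log t)\bigr|\leq\tfrac12\,3^{n+1}
  \qquad\text{for all }t>0.
\end{equation*}
In particular $\rho^{a}(t)\,t^{-\log3/\log5}-\chi(\log t)\to0$ as $t\to\infty$,
with the same $\chi$ as for the Laplacian.
\end{thm}
\begin{proof}
For $a=0$ and $n=1$, \eqref{eqn:bracket} reads
$3\rho(t)\leq\rho(5t)\leq3\rho(t)+3$. Hence $3^{-j}\rho(5^{j}t)$ is
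non-decreasing in $j$, while $3^{-j}\bigl(\rho(5^{j}t)+\frac32\bigr)$ is
non-increasing. Their common limit $G(t)$ satisfies
\begin{equation}\label{eqn:G}
  G(5t)=3G(t),\qquad \rho(t)\leq G(t)\leq\rho(t)+\tfrac32 .
\end{equation}
The first relation says that $G(t)=t^{\log3/\log5}\chi(\log t)$ with $\chi$ of
period $\log5$. Applying the second at $5^{-n}t$ and multiplying by $3^{n}$ puts
$G(t)$ in the interval of length $\frac32\cdot3^{n}$ with left endpoint
$3^{n}\rho(5^{-n}t)$. By~\eqref{eqn:bracket} this interval also contains
$\rho^{a}(t)$, which proves the estimate.

If every Laplacian eigenvalue were simple, the symmetries of the triangle would
all act diagonally in one basis of $L^{2}(\mu)$. They do not commute, so some
eigenvalue $\lambda$ is multiple. For $t<\lambda$, \eqref{eqn:G} then gives
$G(\lambda)\geq\rho(\lambda)\geq\rho(t)+2\geq G(t)+\frac12$. So $G$ is
discontinuous, and $\chi$ is not constant.
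\end{proof}

\section{Eigenfunctions of magnetic operators}

Spectral decimation~\cite{RT,FS} assigns to each Dirichlet eigenvalue $\lambda$
of the Laplacian a generation of birth $m(\lambda)\geq1$. This is the level from
which its eigenfunctions restrict to eigenfunctions of the graph Laplacians on
the sets $V_{m}$. The graph eigenvalue at that level is $2$, $5$ or $6$, and
names the series of $\lambda$. We use only the following part of this description
(see \cite{FS}, \cite[Chapter~3]{Strichartzbook}, or the rows $\lambda^{(5)}$ and
$5\lambda^{(3)}$ of \cite[Table~1]{Str12}).

\begin{enumerate}[({S}1)]
\item If $m(\lambda)\geq2$, then $\lambda$ is in the $5$-series or the
$6$-series.
\item If $\lambda$ is in the $5$-series, then $5^{1-m(\lambda)}\lambda$ is a
Dirichlet eigenvalue of multiplicity $2$ and is not a Neumann eigenvalue.
\item If $\lambda$ is in the $6$-series, then $5^{1-m(\lambda)}\lambda$ is a
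Neumann eigenvalue of multiplicity $3$ and is not a Dirichlet eigenvalue.
\end{enumerate}

\begin{thm}\label{thm:eigenspaces}
Suppose the real form $a\in\Hil$ has a local Coulomb gauge at scale $n$, and let
$\lambda$ be a Laplacian eigenvalue with $m(\lambda)>n$. Then $\lambda$ is an
eigenvalue of $\Mag^{a}$ with the same multiplicity. Moreover, there are a basis
$\{f_{j}\}$ of $E(\lambda)$ and local Coulomb gauges $g^{j}$ for $a$ such that
$\{\overline{g^{j}}f_{j}\}$ is a basis of $E^{a}(\lambda)$.
\end{thm}
\begin{proof}
Put $k=m(\lambda)-1\geq n$ and fix a local Coulomb gauge $g$ at scale $k$. All
cells and junctions in the proof are of level $k$. If $k=0$ there is one cell,
and $E^{a}(\lambda)=\bar gE(\lambda)$ by~\eqref{eqn:gauge}. Otherwise (S1) leaves
two cases.

\smallskip
\emph{The $6$-series.} By (S3), a solution on a cell is determined by its three
vertex values, and the Neumann solutions already form a space of dimension three.
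So every solution is Neumann and its vertex values are arbitrary.
Condition~\eqref{eqn:match} is then automatic, and an element of $E^{a}(\lambda)$
is freely and uniquely specified by its values at the junctions. Let
$u_{x}\in E^{a}(\lambda)$ and $f_{x}\in E(\lambda)$ equal $1$ at the junction $x$
and $0$ at the others. These functions form bases, and they vanish off the two
cells containing $x$. Normalize the gauges on these two cells so that
$g_{X}(x)=1$. On each of them $g_{X}u_{x}$ and $f_{x}$ are solutions with the
same vertex values, so $u_{x}=\bar gf_{x}$.

\smallskip
\emph{The $5$-series.} By (S2), the map $v\mapsto dv$ takes the Dirichlet
solutions on a cell $X$ bijectively to a plane in $\mathbb{C}^{3}$. The plane is
invariant under permutations of the vertices, so it consists of the vectors with
sum zero. For a side $e$ of $X$, directed from $x$ to $y$, let $\phi_{e}$ be the
Dirichlet solution with normal derivative $-1$ at $x$, $1$ at $y$ and $0$ at the
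third vertex. Extend it by zero to SG, and write $g_{e}=g_{X}$. For any solution
$v$ on $X$, \eqref{eqn:green} gives
\begin{equation*}
  v(y)-v(x)=\overline{Q_{X}(\phi_{e},v)}=Q_{X}(v,\phi_{e})=0 .
\end{equation*}
Hence, if $u\in E^{a}(\lambda)$, then $|u|$ is constant on the vertices of each
cell. Since SG is connected and $u$ vanishes on $V_{0}$, it vanishes on $V_{k}$.

Call the two non-horizontal sides of a cell its \emph{slopes}, and direct them
from left to right (Figure~\ref{fig:slopes}). Their functions $\phi_{e}$ are a
basis for the Dirichlet solutions on the cell. By Lemma~\ref{lem:match},
$E^{a}(\lambda)$ therefore consists of the sums
$\sum_{e}c_{e}\,\overline{g_{e}}\,\phi_{e}$ over all slopes for which, at every
junction $x$,
\begin{equation}\label{eqn:flow}
  \sum_{e\text{ starts at }x}\overline{g_{e}(x)}\,c_{e}
  =\sum_{e\text{ ends at }x}\overline{g_{e}(x)}\,c_{e}.
\end{equation}
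A junction cannot be the right vertex of both its cells, nor the left vertex of
both, so some slope starts there and some slope ends there. Mark one slope
starting at each junction. Equation~\eqref{eqn:flow} gives its coefficient in
terms of unmarked slopes and slopes starting further to the left. Solving from
left to right, we see that the unmarked coefficients are free coordinates on
$E^{a}(\lambda)$. Their number does not depend on $a$.

Let $\gamma$ be a directed path of sides, from $V_{0}$ to $V_{0}$, that does not
reuse a cell it has left, and put $f_{\gamma}=\sum_{e\in\gamma}\phi_{e}$. Moving
along $\gamma$, multiply the gauge on each new cell by a constant so that it
agrees with the previous gauge at the point of entry. Call the result
$g^{\gamma}$. For this gauge the contributions of consecutive sides
to~\eqref{eqn:match} cancel, so
$\overline{g^{\gamma}}f_{\gamma}\in E^{a}(\lambda)$. The case $a=0$ gives
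$f_{\gamma}\in E(\lambda)$.

Now prolong each unmarked slope $e$ to the right along marked slopes, and to the
left along any slopes, until both ends reach $V_{0}$. The resulting path
$\gamma(e)$ is of the kind just considered, because it visits no point twice and
the two slopes of a cell share a vertex. The coefficients of
$\overline{g^{\gamma(e)}}f_{\gamma(e)}$ have modulus one on $\gamma(e)$ and
vanish elsewhere, and $e$ is the last unmarked slope on $\gamma(e)$. If the
unmarked slopes are ordered from left to right, the free coordinates of these
functions thus form a triangular matrix with non-zero diagonal. So they are a
basis of $E^{a}(\lambda)$, and in the same way the $f_{\gamma(e)}$ are a basis of
$E(\lambda)$.
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[x=0.5cm,y=0.866cm]
\foreach \x/\y in {0/0,2/0,1/1,4/0,6/0,5/1,2/2,4/2,3/3}{
  \fill[gray!20] (\x,\y)--(\x+1,\y+1)--(\x+2,\y)--cycle;
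  \draw (\x,\y)--(\x+1,\y+1)--(\x+2,\y);}
\draw[line width=2pt] (0,0)--(2,2)--(4,0)--(5,1)--(6,0)--(7,1)--(8,0);
\end{tikzpicture}
\caption{The slopes for $k=2$ and a path from left to right. The cells used by
the path may surround a hole.}\label{fig:slopes}
\end{figure}

\begin{rmk}
The gauge $g^{\gamma}$ may jump where two cells of $\gamma$ touch without
$\gamma$ passing from one to the other. This is harmless, since $f_{\gamma}$ and
its normal derivatives vanish there, and it is the reason we did not need the
simple chains of~\cite{HKMRS}. One can nevertheless find, as in that paper, a
basis of $E(\lambda)$ in which each function has a gauge continuous on its whole
support. The $6$-series basis above has this property. For the $5$-series, call a
path \emph{simple} if its sides lie in distinct cells of which only consecutive
ones meet. It suffices to show that the $f_{\gamma}$ with $\gamma$ simple span
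$E(\lambda)$.

Extend the notation $f_{\gamma}$ to paths with arbitrary endpoints. If a
combination of the functions of the six half-sides of SG lies in $E(\lambda)$,
then by~\eqref{eqn:match} at the three midpoints it is a combination of the
functions of the three sides, which are simple paths. For $k=1$ this covers every
$f\in E(\lambda)$. For $k\geq2$ each $f\circ F_{l}$ lies in $E(\lambda/5)$, so by
induction $f$ is a combination of functions of simple paths, each lying in a
$1$-cell $F_{l}(\SG)$ and joining two of its vertices $F_{l}(p_{i})$,
$F_{l}(p_{j})$. Prolong such a path by the half-sides $[p_{i},F_{l}(p_{i})]$ and
$[F_{l}(p_{j}),p_{j}]$, one of which may reduce to a point. It stays simple,
because the added pieces lie in the other $1$-cells and, as $k\geq2$, the cells
of one piece do not meet those of the other. Subtracting from $f$ the
corresponding combination of prolonged paths leaves a combination of half-sides,
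which completes the induction.
\end{rmk}

\end{document}
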